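\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\sPic}{\mathscr{P}\!ic}
\newcommand{\Orond}{\mathscr{O}}
\newcommand{\Rstar}{\mathrm{R}^\star}
\newcommand{\EM}{E^{\mathcal M}}
\newcommand{\Pgen}{P_{\mathrm{gen}}}
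\newcommand{\kbar}{\overline{k}}
\newcommand{\ob}{\mathit{ob}}

\title{On Albanese torsors and retractions of the Picard stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth proper geometrically integral variety over a field~$k$, and let $U\subseteq X$ be a dense open subset. Two objects obstruct the existence of rational points on~$U$. The first is the Albanese torsor $\Alb^1_{U/k}$, the target of the universal morphism from $U$ to a torsor under a semi-abelian variety. Its order in $H^1(k,\Alb^0_{U/k})$ is the period $P(U)$. The second is a $2$-extension $\EM(U)$ of the Picard $1$-motive of $U$ by~$\Gm$. It is built from rational functions and divisors, like the elementary obstruction of Colliot-Th\'el\`ene and Sansuc~\cite{CTS}.

The main theorem of Wittenberg's paper \cite[Theorem~4.2.3]{W} recovers the first object from the second: $\Alb^1_{U/k}$ is the sheaf of isomorphisms, taken in the derived category, from $\EM(\Alb^0_{U/k})$ to $\EM(U)$. This rests on the identification of $\Alb^0_{U/k}$ with the automorphisms of $\EM(\Alb^0_{U/k})$, which is \cite[Theorem~4.2.2]{W}. We give a short proof of both statements, over an arbitrary field (Theorem~\ref{main}). Their consequences for generic periods and for the elementary obstruction then take a few lines (Corollary~\ref{periods}).

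The proof in \cite{W} computes the effect of translations on complexes of divisors. It requires an explicit Poincar\'e sheaf, which is identified by covering an abelian variety with a Jacobian and calculating on a curve. It also requires explicit homotopies, a study of the functoriality of $\EM(U)$, and an extension to imperfect fields of Serre's description~\cite{Se} of $\Alb^0_{U/k}$. None of this is needed here, and no result of \cite{W} is used.

We regard the middle part of $\EM(U)$ as a stack of line bundles on~$U$. A point of $U$ retracts this stack onto the constant line bundles. By biduality, the sheaf of all retractions has the universal property of the Albanese torsor (Theorem~\ref{alb}). On a semi-abelian variety, the line bundles in question are multiplicative up to a constant factor, so the effect of a translation is given by the formula $t_g^*L=L_g\otimes L$. Wittenberg's theorem is then a computation with $2\times2$ matrices.

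The closest earlier work is that of Brochard~\cite{Br}. He constructs an Albanese torsor inside the dual of the Picard stack by means of the map $x\mapsto x^*$, an idea which he attributes to Moret-Bailly and which we borrow. His universal property, like Grothendieck's \cite[Th\'eor\`eme~3.3]{FGA}, is designed for the proper case, where the Picard functor is representable. What we add is the choice of a substack which makes the method work for open varieties (Lemmas~\ref{bundles} and~\ref{connected}), and the comparison with Wittenberg's construction. The duality between Albanese and Picard $1$-motives goes back to Serre~\cite{Se}. Over perfect fields it was developed by Ramachandran~\cite{Ra} and by Barbieri-Viale and Kahn~\cite{BK}. For $U=X$ in characteristic~$0$, the first assertion of Corollary~\ref{periods} also follows from work of van Hamel~\cite{vH} and of Skorobogatov~\cite{Sk}.

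\bigskip
\emph{Notation.}
Sheaves and stacks live on the category $\Sm/k$ of smooth $k$-schemes of finite type, and ``locally'' refers to the \'etale topology. For $S\in\Sm/k$, we write $D(S)$ for the derived category of abelian sheaves on the site of objects over~$S$ (see also Remark~\ref{sites}). We denote by $\kbar$ a separable closure of~$k$.

We use Deligne's dictionary \cite[\S1.4]{SGA4} between complexes $K=[K^{-1}\to K^0]$ and strictly commutative Picard stacks, and give the same name to $K$ and to the stack $[K^0/K^{-1}]$. Morphisms in the derived category are isomorphism classes of additive functors, and the stack of additive functors $K\to K'$ is $\tau_{\leq0}\mathrm{R}\sHom(K,K')$. A sequence $K'\to K\to K''$ is \emph{exact} if it is part of a distinguished triangle; equivalently, $K\to K''$ is locally essentially surjective with kernel~$K'$ (see \cite[\S2]{Br}). The stack of line bundles is $\Gm[1]$. For $Y\in\Sm/k$, we let $\sPic_Y(S)$ be the groupoid of line bundles on $Y\times S$. For $y\in Y(k)$, we let $\sPic_{Y,y}$ be the stack of line bundles endowed with a trivialisation along~$y$.

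\section{Cartier duality}

Let $K^\vee$ denote the stack of additive functors $K\to\Gm[1]$, and let $e_K\colon K\to K^{\vee\vee}$ be the evaluation functor. If $G$ is a smooth commutative algebraic group, an object of $G^\vee(S)$ is an extension of $G_S$ by~$\Gm$. We view it as a \emph{multiplicative} line bundle on $G\times S$, that is, a line bundle $L$ with associative and symmetric isomorphisms $L_{g+h}\simeq L_g\otimes L_h$. Thus $e_G(g)$ is the functor $L\mapsto L_g$. We recall three classical facts.

\begin{enumerate}
\item[(a)] One has $\sHom(\Gm,\Gm)=\Z$ and $\sExt^1(\Gm,\Gm)=\sExt^1(\Z,\Gm)=0$. Hence $\Gm$ and $\Z[1]$ are dual to each other, and $e$ is an equivalence for both.

\item[(b)] If $A$ is an abelian variety, forgetting the multiplicative structure identifies $A^\vee$ with the dual abelian variety (the Barsotti--Weil formula, \cite[III.18]{Oo}). The line bundle on $A^\vee$ underlying $e_A(a)$ is, by definition, the restriction of the universal bundle to $a\times A^\vee$. So $e_A$ is the biduality isomorphism of \cite[\S13]{Mu}.

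\item[(c)] A morphism of varieties $\varphi$ between semi-abelian varieties such that $\varphi(0)=0$ is a homomorphism. Indeed, over an algebraic closure, $\varphi$ induces a morphism between the abelian quotients, which is a homomorphism by rigidity. So $\varphi(g+h)-\varphi(g)-\varphi(h)$ takes values in a torus. It vanishes on both axes, hence everywhere, since a unit on a product of varieties is a product of units on the factors~\cite{Ro}.
\end{enumerate}

The next lemma is a case of Deligne's duality for $1$-motives \cite[\S10.2]{De}. We include the proof.

\begin{lemma}\label{duality}
Let $G$ be an extension of an abelian variety $A$ by a torus~$T$. Let $M=[\Lambda\to B]$, where $B$ is an abelian variety and $\Lambda$ is locally isomorphic to~$\Z^r$. Then $A^\vee\to G^\vee$ is locally essentially surjective, $M^\vee$ is a semi-abelian variety, and $e_G$ and $e_M$ are equivalences.
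\end{lemma}

\begin{proof}
Dualise the exact sequences $T\to G\to A$ and $B\to M\to\Lambda[1]$. Since $\sExt^1(T,\Gm)$ and $\sExt^1(\Lambda,\Gm)$ vanish, the resulting sequences
\[
A^\vee\to G^\vee\to\sHom(T,\Gm)[1]
\qquad\text{and}\qquad
\sHom(\Lambda,\Gm)\to M^\vee\to B^\vee
\]
are exact. The first gives the first assertion. The second exhibits $M^\vee$ as an extension of an abelian variety by a torus; such an extension is representable, by descent of affine schemes. These two sequences have the same shapes as the two we started with, so their duals are exact in turn. By (a) and (b), evaluation is an equivalence on the outer terms. The five lemma concludes the proof.
\end{proof}

\section{Albanese torsors and line bundles}

Throughout, $X$ is a smooth proper geometrically integral variety over~$k$, the open subset $U\subseteq X$ is dense, and $F=X\setminus U$.

\subsection{The $2$-extension as a stack}

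We recall the objects introduced in \cite[\S4.1]{W}. Let $\Div$ be the sheaf of divisors on $X\times S$ whose support contains no fibre of $X\times S\to S$. Let $\Rstar$ be the sheaf of invertible rational functions whose divisor lies in $\Div$. Let $\Div^0\subseteq\Div$ consist of the divisors which are algebraically trivial on the geometric fibres, let $\Div_F\subseteq\Div$ consist of those supported on $F\times S$, and put $\Lambda=\Div^0\cap\Div_F$.

Over a finite separable extension of $k$, the components of $F$ become geometrically irreducible, and $\Div_F$ and $\Lambda$ become constant and free of finite rank. On $\Sm/k$, the sheaf $\Pic^0_{X/k}$ is represented by the Picard variety, which is an abelian variety \cite[Corollaire~3.2]{FGA}. Lemma~\ref{duality} therefore applies to the \emph{Picard $1$-motive}
\[
M_U=[\Lambda\to\Pic^0_{X/k}].
\]

Zariski locally on $S$, every line bundle on $X\times S$ comes from a section of $\Div$. To see this near $s\in S$, take a rational section which generates the bundle at the generic point of the fibre above~$s$; the open set on which it is a generator has open image in~$S$. We thus have an exact sequence of complexes
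\[
\EM(U)\colon\qquad 0\to\Gm\to\Rstar\to[\Lambda\to\Div^0]\to M_U\to0 .
\]
The cone of its middle arrow is
\[
K_U=[\Rstar\oplus\Lambda\to\Div^0],\qquad (f,\lambda)\mapsto\operatorname{div}(f)+\lambda .
\]
It sits in a distinguished triangle
\begin{equation}\label{triangle}
\Gm[1]\xrightarrow{\ \rho\ }K_U\xrightarrow{\ \sigma\ }M_U\xrightarrow{\ \varepsilon\ }\Gm[2],
\end{equation}
and $\varepsilon\in\Ext^2(M_U,\Gm)$ is the \emph{class} of $\EM(U)$.

\begin{lemma}\label{bundles}
The functor $D\mapsto\Orond(-D)|_{U\times S}$ identifies $K_U$ with the full substack of $\sPic_U$ formed by the line bundles which extend, locally on $S$, to line bundles on $X\times S$ that are algebraically trivial on the geometric fibres. The functor $\rho$ becomes pullback from $S$ to $U\times S$.
\end{lemma}

\begin{proof}
Send the arrow $(f,\lambda)\colon D\to D+\operatorname{div}(f)+\lambda$ to multiplication by~$f$. This gives an additive functor with the stated effect on~$\rho$. An isomorphism $\Orond(-D)\to\Orond(-D')$ over $U\times S$ is multiplication by a unique rational function $f$, and $\lambda=D'-D-\operatorname{div}(f)$ is supported on $F\times S$. It follows that $f\in\Rstar(S)$ and $\lambda\in\Lambda(S)$, so the functor is fully faithful. The description of its image follows from the local representation of line bundles by divisors noted above.
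\end{proof}

\begin{lemma}\label{connected}
Let $S\in\Sm/k$ be connected and let $s\in S(k)$. A line bundle $L$ on $U\times S$ which is trivial on $U\times s$ belongs to $K_U(S)$.
\end{lemma}

\begin{proof}
Extend $L$ to a line bundle $\overline L$ on the regular scheme $X\times S$. Its restriction to $X\times s$ is isomorphic to $\Orond(D)$ for some divisor $D$ supported on~$F$. Then $\overline L(-D\times S)$ is an extension of $L$ which is trivial on one fibre. As $S$ is connected, it is algebraically trivial on all geometric fibres.
\end{proof}

\subsection{The torsor of retractions}

Put $G=M_U^\vee$. It is a semi-abelian variety, by Lemma~\ref{duality}. Dualising \eqref{triangle} shows that $K_U^\vee$ is a sheaf, with $K_U^\vee(S)=\Hom_{D(S)}(K_U,\Gm[1])$, and gives an exact sequence
\begin{equation}\label{degree}
0\to G\xrightarrow{\ g\mapsto g\sigma\ }K_U^\vee\xrightarrow{\ r\mapsto r\rho\ }\Z\to0 .
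\end{equation}
We call $r\rho$ the \emph{degree} of~$r$. Exactness on the right holds because $U$ has a point over a finite separable extension of~$k$, and every $y\in U(S)$ defines a functor $y^*\colon K_U|_S\to\Gm[1]$ of degree~$1$.

Let $Q^n\subset K_U^\vee$ be the subsheaf of sections of degree~$n$, so that $Q=Q^1$ is the sheaf of retractions of~$\rho$. Each $Q^n$ is a torsor under $G$, representable by Galois descent, and its class in $H^1(k,G)$ is $n[Q]$. We have a morphism
\[
u\colon U\to Q,\qquad y\mapsto y^* .
\]

Suppose given $x\in U(k)$. The retraction $x^*$ splits \eqref{triangle}, so that $\sigma$ identifies the kernel of $x^*$ with~$M_U$. In this way $M_U$ becomes a full substack of $\sPic_{U,x}$. The morphism $j=u-u(x)\colon U\to G$ sends $y$ to the restriction of $y^*$ to~$M_U$. Pullback of multiplicative line bundles along $j$ is a functor $j^*\colon G^\vee\to\sPic_{U,x}$. For an object $L$ of $M_U$, the fibre of $j^*e_{M_U}(L)$ at $y$ is $j(y)(L)=y^*L$; in other words, $j^*\circ e_{M_U}$ is the inclusion of~$M_U$. As $e_{M_U}$ is an equivalence, we conclude that
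\begin{equation}\label{pullback}
j^*\colon G^\vee\xrightarrow{\ \sim\ }M_U\subseteq\sPic_{U,x}\quad\text{is inverse to }e_{M_U}.
\end{equation}

\begin{theorem}\label{alb}
One has $G=\Alb^0_{U/k}$ and $Q=\Alb^1_{U/k}$. That is, every morphism $m\colon U\to Q'$ to a torsor under a semi-abelian variety $G'$ factors uniquely through $u$, and the resulting morphism $Q\to Q'$ is equivariant for a unique homomorphism $G\to G'$.
\end{theorem}

\begin{proof}
By Galois descent of morphisms, we may pass to a finite Galois extension and choose $x\in U(k)$. Trivialise $Q$ and $Q'$ by means of $u(x)$ and $m(x)$. In view of (c), we must show that the top row of the commutative square
\[
\begin{CD}
\Hom(G,G') @>{h\,\mapsto\,h\circ j}>> \Mor_x(U,G')\\
@V{h\,\mapsto\,h^\vee}VV @VV{m\,\mapsto\,m^*}V\\
\Hom(G'^\vee,G^\vee) @>{j^*\circ\,-}>> \Hom(G'^\vee,\sPic_{U,x})
\end{CD}
\]
is bijective. Here $\Mor_x$ denotes the set of morphisms which send $x$ to~$0$, and the bottom row consists of isomorphism classes of additive functors.

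The vertical maps are bijective because $G'=G'^{\vee\vee}$. Indeed, both terms on the left then classify biadditive functors $G\times G'^\vee\to\Gm[1]$. Both terms on the right classify functors $U\times G'^\vee\to\Gm[1]$ which are additive in the second variable and are trivialised, as additive functors, at~$x$.

By \eqref{pullback}, the bottom row is bijective provided that every additive functor $\psi\colon G'^\vee\to\sPic_{U,x}$ takes its values in~$M_U$. Let $A'$ be the abelian quotient of~$G'$. The composition $A'^\vee\to G'^\vee\to\sPic_{U,x}$ sends the identity point of $A'^\vee(A'^\vee)$ to a line bundle on $U\times A'^\vee$ which is trivial on $U\times0$. This bundle lies in $K_U$ by Lemma~\ref{connected}. By Lemma~\ref{duality}, every value of $\psi$ is locally a pullback of it, and so lies in $K_U$ as well.
\end{proof}

\section{The reconstruction theorem}

We first describe the objects which enter \cite[Construction~4.2.1]{W}. The variety $G=\Alb^0_{U/k}$ has a smooth compactification, obtained from an equivariant one of its maximal torus~\cite{CHS}. Fixing one defines $\EM(G)$, $K_G$ and~$M_G$.

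Apply the previous section to the pointed variety $(G,0)$. By (c), the identity of $G$ is its own Albanese morphism, so the morphism $G\to M_G^\vee$ which plays the role of $j$ is an isomorphism of groups. Thus \eqref{pullback} says that forgetting the multiplicative structure identifies $G^\vee$ with $M_G\subseteq\sPic_{G,0}$. Hence
\begin{equation}\label{split}
K_G=\Gm[1]\oplus G^\vee ,
\end{equation}
where a pair $(N,L)$ stands for the line bundle $N\otimes L$. The maps $\rho$ and $\sigma$ are the inclusion and the projection, and $\varepsilon=0$.

We identify $M_U$ with $M_G=G^\vee$ through $e_{M_U}$. By \eqref{pullback}, the inverse of this identification is pullback along the Albanese morphism, so it is the one used in~\cite{W}. Now $\EM(U)$ and $\EM(G)$ are $2$-extensions of the same $1$-motive by~$\Gm$. If $V$ and $V'$ each stand for $U$ or $G$, let $\Isom(\EM(V),\EM(V'))$ be the sheaf associated with
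\[
S\longmapsto\{\text{morphisms $K_V\to K_{V'}$ in $D(S)$ compatible with $\rho$, $\sigma$ and $\varepsilon$}\}.
\]
All such morphisms are invertible, by the five lemma.

For $g\in G(S)$, let $\alpha(g)$ be pullback along the translation~$t_g$. In \cite{W} it is applied to rational functions and divisors. The functor of Lemma~\ref{bundles} only involves their restrictions to $G\times S$, so it turns $\alpha(g)$ into the pullback $t_g^*$ of line bundles. The torsor which \cite[Construction~4.2.1]{W} attaches to $\EM(U)$ is $\Isom(\EM(G),\EM(U))$, on which $G$ acts by composition through~$\alpha$. Written on the left, this action is $g\cdot\varphi=\varphi\circ\alpha(g)^{-1}$.

\begin{theorem}[Wittenberg]\label{main}
Let $X$ be a smooth proper geometrically integral variety over a field~$k$, let $U\subseteq X$ be a dense open subset, and let $G=\Alb^0_{U/k}$.
\begin{enumerate}
\item[(i)] The map $\alpha$ is an isomorphism from $G$ to $\Isom(\EM(G),\EM(G))$.
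\item[(ii)] There is a canonical isomorphism of $G$-torsors
\[
\Alb^1_{U/k}\xrightarrow{\ \sim\ }\Isom(\EM(G),\EM(U)).
\]
\end{enumerate}
\end{theorem}

Taking $U$ to be a semi-abelian variety, one sees that (i) holds for every semi-abelian variety~$G$.

\begin{proof}
(i) In the decomposition \eqref{split}, the endomorphisms of $K_G$ in $D(S)$ which are compatible with $\rho$, $\sigma$ and $\varepsilon=0$ are the matrices
\[
\begin{pmatrix}1&\psi\\0&1\end{pmatrix},\qquad \psi\in\Hom_{D(S)}(G^\vee,\Gm[1])=G^{\vee\vee}(S).
\]
A multiplicative line bundle $L$ comes with an isomorphism $t_g^*L\simeq L_g\otimes L$, which is natural and additive in~$L$. Therefore $t_g^*$ preserves $K_G$ and sends $(N,L)$ to $(N\otimes L_g,L)$. This is the matrix with $\psi=e_G(g)$, and $e_G$ is an isomorphism by Lemma~\ref{duality}.

(ii) Again by \eqref{split}, a morphism $K_U\to K_G$ in $D(S)$ compatible with $\sigma$ is a pair $(r,\sigma)$ with $r\colon K_U\to\Gm[1]$. It is compatible with $\rho$ if and only if $r\rho=1$, that is, $r\in Q(S)$. In that case the triangle \eqref{triangle} splits over~$S$, so compatibility with $\varepsilon$ is automatic. Thus $r\mapsto(r,\sigma)^{-1}$ is an isomorphism of sheaves from $Q$ to $\Isom(\EM(G),\EM(U))$.

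For $g\in G(S)=M_U^\vee(S)$, one has $e_G(g)\circ e_{M_U}=g$ by the definition of evaluation. The matrix found in (i) then gives
\[
\alpha(g)\circ(r,\sigma)=(r+g\sigma,\sigma).
\]
Since $r\mapsto r+g\sigma$ is the action of $g$ on $Q$, our isomorphism is equivariant. Finally, $Q=\Alb^1_{U/k}$ by Theorem~\ref{alb}.
\end{proof}

\begin{remark}\label{sites}
In \cite{W}, restriction to $S$ means restriction to the smaller site of smooth $S$-schemes. The sheaves obtained are the same. Indeed, (a) and (b) hold on both sites. The exact sequences in the proof of Lemma~\ref{duality} then show that the formation of $M_U^\vee$ commutes with restriction from one site to the other, and by \eqref{degree} so does that of $K_U^\vee$. The proof above, which is valid on either site, expresses both $\Isom$ sheaves in terms of these two duals.
\end{remark}

\section{Periods and the elementary obstruction}

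Let $\Pgen(X)$ be the supremum of $P(U)$ over the dense open subsets $U\subseteq X$. Let $E(X)$ be the $2$-extension
\[
0\to\Gm\to\Rstar\to\Div\to\Pic_{X/k}\to0 .
\]
Put $\Gamma=\mathrm{Gal}(\kbar/k)$, and let $\ob(X)\in\Ext^1_\Gamma(\kbar(X)^\star/\kbar^\star,\kbar^\star)$ be the class of $\kbar(X)^\star$. We recover \cite[Corollary~4.2.4 and Theorem~2.2]{W}. The passage from $\EM(U)$ to $E(X)$ follows the idea of \cite[Proposition~4.1.7]{W}.

\begin{corollary}\label{periods}
The class of $\EM(U)$ has order $P(U)$. The class of $E(X)$ has order $\Pgen(X)$. The order of $\ob(X)$ divides $\Pgen(X)$.
\end{corollary}

\begin{proof}
By \eqref{triangle}, one has $n\varepsilon=0$ if and only if there is a morphism $K_U\to\Gm[1]$ of degree~$n$. This means that $Q^n(k)\neq\varnothing$, or that $P(U)$ divides~$n$.

Likewise, $n$ kills the class of $E(X)$ if and only if there is a morphism $r\colon C\to\Gm[1]$ of degree $n$, where $C=[\Rstar\to\Div]$. The proof of Lemma~\ref{bundles} identifies the cone $[\Rstar\oplus\Div_F\to\Div]$ of $\Div_F\to C$ with the whole of $\sPic_U$. Now $\Ext^1(\Div_F,\Gm)=0$ by Shapiro's lemma and Hilbert's Theorem~90. Hence any such $r$ factors through $\sPic_U$, and restricting it to $K_U$ shows that $P(U)$ divides $n$, for every~$U$.

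Conversely, choose $U$ so that the divisors supported on $F\otimes_k\kbar$ generate the finitely generated group $\mathrm{NS}(X\otimes_k\kbar)$. Locally on $S$, any line bundle on $X\times S$ then becomes algebraically trivial on the fibres after a twist by a section of $\Div_F$. So $K_U=\sPic_U$. A point of $Q^{P(U)}(k)$, composed with $C\to\sPic_U$, is a morphism $C\to\Gm[1]$ of degree $P(U)$. This proves the second assertion.

Finally, take $r$ of degree $n=\Pgen(X)$. Passing to stalks at $\kbar$ gives a morphism
\[
[\kbar(X)^\star\to\Div(X\otimes_k\kbar)]\longrightarrow\kbar^\star[1]
\]
in the derived category of discrete $\Gamma$-modules. As $\Div(X\otimes_k\kbar)$ is a permutation module, $\Ext^1_\Gamma(\Div(X\otimes_k\kbar),\kbar^\star)=0$, so this morphism factors through $\kbar(X)^\star[1]$. We obtain an equivariant homomorphism $\kbar(X)^\star\to\kbar^\star$ which is the $n$th power map on~$\kbar^\star$. Hence $n\cdot\ob(X)=0$.
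\end{proof}

\end{document}
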